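# Higher-order mass inequalities for mesons and baryons in Regge phenomenology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For linear Regge trajectories with additive intercepts and inverse slopes, the linear and quadratic Gell-Mann–Okubo formulas are known to become inequalities of opposite sign. We derive such a pair of inequalities at every higher order in the flavor content. The derivation holds for a class of trajectories that includes the linear and square-root forms as limiting cases. In the same class, the known high-power and quadratic mass equalities become inequalities of definite sign. The resulting baryon mass ranges and meson upper limits are optimal within the class for the inputs used. With lattice masses of triply heavy baryons we obtain 3673–3705 MeV for $\Xi_{cc}^*$, 3791–3806 MeV for $\Omega_{cc}^*$ and 10117–10212 MeV for $\Xi_{bb}^*$. These ranges are 3.5 to 5.5 times narrower than those given by the earlier inequalities with the same inputs. The recently measured $B_c^*$ mass deviates from the high-power equality in the required direction.

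## I. Introduction

Three hadrons with two heavy quarks have been reported in 2026: the baryons $\Xi_{cc}^+$ [1] and $\Omega_{cc}^+$ [2], and the meson $B_c^{*+}$ [3]. The spin-$\frac32$ partners of these baryons and all doubly bottom baryons are still missing. Mass relations between flavors can therefore be tested in a new region and used to guide further searches.

In Regge phenomenology such relations follow from the additivity of intercepts and inverse slopes [4–6]. For linear trajectories, Guo, Wei and Wu [7] showed that

$$\frac{M_{iiq}+M_{jjq}}{2}<M_{ijq}<\sqrt{\frac{M_{iiq}^2+M_{jjq}^2}{2}},\tag{1}$$

where $i,j$ are flavors and the spectator $q$ is absent for mesons. They also obtained a high-power equality connecting three flavors, and quadratic equalities for baryons. One of the latter is

$$M_{jjj}^2-M_{iii}^2=3\,(M_{ijj}^2-M_{iij}^2),\tag{2}$$

the quadratic form of a relation due to Okubo [8]. These results have since been applied to bottom and doubly heavy baryons [9,10], and Eq. (1) is still the tool used to obtain mass ranges for pentaquarks [11]. Brisudová, Burakovsky and Goldman [12] imposed the same additivity on square-root trajectories.

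The lower limit in Eq. (1) is also known from QCD inequalities and potential models [13–15]. Flavor- and spin-independent potentials give in addition $M_{\bar bc}\le M_{\bar bs}+M_{c\bar c}-M_{c\bar s}$ (see Ref. [16]). Zhang, Liu and Jia [17] recently estimated the excess over the lower limit from fitted binding energies.

The Regge relations have two weaknesses. The ranges (1) are hundreds of MeV wide for heavy hadrons. The equalities are much more restrictive, but they depend on the exact form of the trajectory. For example, the high-power equality gave 6356 MeV for $B_c^*$ [7], while the measured mass is $6339\pm2$ MeV [3,18].

In the present work we keep additivity and the flavor ordering of Ref. [7], and relax linearity. We will show that Okubo's relation and Eq. (2) form a second pair of opposite inequalities, and that the pattern continues to all orders. We will also show that the high-power equality becomes an upper limit. To our knowledge these inequalities have not been given before.

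Section II contains the assumptions and derivations. In Sec. III we apply the results to heavy baryons and $\bar bc$ mesons. Section IV discusses their scope.

## II. Framework

Consider a multiplet of spin $J$ whose members $h$ differ only in flavor. We assume that their trajectories have a common shape,

$$J=a_h+Y_h\,f(M_h/Y_h),\qquad Y_h>0,\tag{3}$$

where $f$ is increasing and independent of flavor. Multiplying the action of a classical string by $Y$ multiplies both its energy and its spin by $Y$, so $Y_h$ acts as a flavor-dependent tension.

The choice $f(z)=z^2$ gives linear trajectories with slope $\alpha_h'=1/Y_h$. The choice $f(z)=\gamma(1-\sqrt{1-z^2})$ gives the square-root trajectories of Ref. [12]. In both cases $Y_h$ is proportional to the inverse slope at the origin.

Additivity means that replacing a quark $i$ by a quark $j$ changes $a_h$ and $Y_h$ by amounts independent of the other constituents. In particular,

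$$a_{iiq}+a_{jjq}=2a_{ijq},\qquad Y_{iiq}+Y_{jjq}=2Y_{ijq}.\tag{4}$$

### A. Relations between trajectory parameters and masses

Let $g=f^{-1}$, $G=g^2$, $X_h=J-a_h$ and $u_h=X_h/Y_h$. The vector $P_h=(X_h,Y_h)$ is additive, and Eq. (3) gives

$$M_h=Y_h\,g(u_h),\qquad M_h^2=Q(P_h),\qquad Q(X,Y)\equiv Y^2G(X/Y).\tag{5}$$

We leave the shape unspecified. We require only that $g$ be smooth on an interval containing the $u_h$, with

$$g>0,\quad g'>0,\quad g''<0,\qquad (-1)^kg^{(k)}\le0\le(-1)^kG^{(k)}\quad(k\ge3).\tag{6}$$

For mesons and baryons only $k\le4$ will be used. The following shapes satisfy Eq. (6).

1. $G$ is a polynomial of degree at most two with positive discriminant, on an interval where it is positive and increasing. Then $-g''$ is a positive constant times $G^{-3/2}$. If $G$ is convex, it is a product of positive increasing linear factors, so the derivatives of $G^{-3/2}$ alternate in sign. If $G$ is strictly concave, then $G\propto1-z^2$ with $z>0$ decreasing linearly in $u$, and the same follows from the Taylor series of $(1-z^2)^{-3/2}$. This case includes the linear trajectory, $G=u$, and the square-root trajectory, $G=1-(1-u/\gamma)^2$.
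2. $g=u^\nu$ with $\frac12\le\nu<1$.
3. $g$ is a positive, increasing, strictly concave parabola. Here $G'''=6g'g''<0$ and $G''''=6g''^2>0$.

Finally, when $j$ is heavier than $i$, we assume

$$Y_{jjq}\ge Y_{iiq},\qquad u_{jjq}>u_{iiq}.\tag{7}$$

Since $\partial M/\partial J=g'(u)$, the second condition says that the heavier system has the smaller level spacing.

Suppress the spectators and write $p_i=(x_i,y_i)=\frac12P_{ii}$, $u_i=x_i/y_i$ and $m_i=\frac12M_{ii}$. Then $P_{ij}=p_i+p_j$, and $u_{ij}$ is the average of $u_i$ and $u_j$ with weights $y_i$ and $y_j$. Strict concavity of $g$ gives $M_{ij}>m_i+m_j$ for $i\ne j$, which is the lower limit in Eq. (1). We may therefore define $\theta_{ij}>0$ from the masses alone:

$$\cosh\theta_{ij}=\frac{4M_{ij}^2-M_{ii}^2-M_{jj}^2}{2M_{ii}M_{jj}}.\tag{8}$$

For linear trajectories $u=(\alpha'M)^2$, and the two solutions for the slope ratio found in Ref. [7] are $\alpha_{jj}'/\alpha_{ii}'=(M_{ii}/M_{jj})e^{\pm\theta_{ij}}$. That work keeps the upper sign and takes the slopes to decrease with quark mass. These two choices imply Eq. (7), so its assumptions are a special case of ours.

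### B. High-power mass inequalities

Take three flavors $1,2,3$ in order of increasing mass, with fixed spectators. Put $A=u_2-u_1$, $B=u_3-u_2$ and $\kappa=y_2/(A+B)$. Then

$$p_2=\lambda p_1+\mu p_3,\qquad \lambda=\kappa B/y_1>0,\qquad \mu=\kappa A/y_3>0.$$

Introduce the vector $c=(\lambda,-1,\mu)$ and the symmetric matrix

$$K_{ij}=\tfrac12\left(M_{ij}^2-m_i^2-m_j^2\right)=m_im_j\cosh\theta_{ij},\qquad\theta_{ii}=0.$$

Let $h_{ij}=G[u_i,u_{ij},u_j]$ be the second divided difference of $G$. Equation (5) gives

$$2K_{ij}=y_iy_j\left[G(u_i)+G(u_j)-(u_j-u_i)^2h_{ij}\right],$$

where the last term is absent for $i=j$. Since $(c_1y_1,c_2y_2,c_3y_3)=\kappa\,(B,-A-B,A)$, we find

$$c^TKc=\kappa^2AB(A+B)\,S,\qquad S\equiv Ah_{12}+Bh_{23}-(A+B)h_{13},\tag{9}$$

$$2(Kc)_1=\kappa y_1A(A+B)\left\{S+B\left(G[u_1,u_2,u_3]-h_{23}\right)\right\}.\tag{10}$$

We first show that $S\ge0$. The point $u_{ij}$ lies at the fraction $w_{ij}=y_j/(y_i+y_j)$ of the interval $[u_i,u_j]$. By Eq. (7), $w\equiv w_{13}$ is at least as large as $w_{12}$, $w_{23}$ and $\frac12$. Because $G'''\le0$, a second divided difference cannot increase when one of its nodes moves to the right. Raising $w_{12}$ and $w_{23}$ to $w$ therefore cannot increase $S$, and it suffices to treat that case.

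Integration by parts gives $(u_j-u_i)h_{ij}=\int T_{ij}\,G''\,du$, where $T_{ij}$ is the triangular function of height one on $[u_i,u_j]$ with its apex at the middle node. Hence

$$S=\int_{u_1}^{u_3}\rho\,G''\,du,\qquad\rho=T_{12}+T_{23}-T_{13}.$$

The apex of $T_{13}$ lies between the other two apexes. Outside those two apexes $\rho\ge0$, because the small triangles are steeper. Between them $\rho$ is convex, and $\rho(u_2)<0$. Thus $\rho$ changes sign exactly twice, in the order $+,-,+$. The areas and centroids of the triangles give

$$\int\rho\,du=0,\qquad\int u\rho\,du=\tfrac16AB(1-2w)\le0.$$

We now use the sign-change argument of Karlin and Novikoff [19]. Let $\ell(u)$ be the affine function equal to $G''$ at the two points where $\rho$ changes sign. Since $G''$ is convex, $(G''-\ell)\rho\ge0$ everywhere. Since $G''$ is nonincreasing, $\ell'\le0$. Therefore $S\ge\ell'\int u\rho\,du\ge0$.

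Moving the node $u_1$ to $u_{23}$ also shows that $G[u_1,u_2,u_3]\ge h_{23}$. Equations (9) and (10) then give

$$c^TKc\ge0,\qquad(Kc)_1\ge0.\tag{11}$$

It remains to eliminate the unobservable $\lambda$ and $\mu$. Concavity of $g$ gives $\lambda m_1+\mu m_3\le m_2$. Together with the second inequality in Eq. (11), this yields

$$m_2\cosh\theta_{12}\le\lambda m_1+\mu m_3\cosh\theta_{13}\le m_2\cosh\theta_{13},$$

so $\theta_{13}\ge\theta_{12}$.

Let $G_0$ be the polynomial of degree at most two that equals $G$ at $u_1$, $u_{12}$ and $u_2$. Then $Q_0=Y^2G_0(X/Y)$ is a quadratic form. Its scalar product satisfies $p_i\cdot p_j=K_{ij}$ for $i,j\in\{1,2\}$. Since $\theta_{12}>0$, it is a two-dimensional Minkowski product. The vectors $p_1$ and $p_2$ are timelike, lie in the same (forward) cone, and have relative rapidity $\theta_{12}$.

The interpolation remainder and $G'''\le0$ give $G_0\ge G>0$ on $[u_2,u_3]$. Hence $p_3$ is also forward timelike, and $p_3\cdot p_3\ge m_3^2$.

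Choose a forward vector $\tilde p$ of mass $m_3$, at rapidity $\theta_{13}$ from $p_1$ and on the same side as $p_2$. Define

$$\zeta=\mu(\tilde p-p_3)=\lambda p_1-p_2+\mu\tilde p.$$

Then

$$\zeta\cdot p_1=(Kc)_1\ge0,\qquad \zeta\cdot(\tilde p+p_3)=\mu\,(m_3^2-p_3\cdot p_3)\le0.$$

A timelike vector has nonzero products of one sign with all forward timelike vectors. So $\zeta$ is not timelike, and $\zeta\cdot\zeta\le0$.

The Gram matrix of $p_1,p_2,\tilde p$ differs from $K$ only in the $23$ and $32$ entries. Consequently,

$$2\mu m_2m_3\left[\cosh(\theta_{13}-\theta_{12})-\cosh\theta_{23}\right]=c^TKc-\zeta\cdot\zeta\ge0.$$

Since $\theta_{13}\ge\theta_{12}$, we have proved that

$$\boxed{\theta_{13}\ge\theta_{12}+\theta_{23}.}\tag{12}$$

In particular,

$$4M_{23}^2\le M_{22}^2+M_{33}^2+2M_{22}M_{33}\cosh(\theta_{13}-\theta_{12}).\tag{13}$$

When $G'''=0$ we have $Q=Q_0$ and $\tilde p=p_3$, so equality holds. This is the high-power equality of Ref. [7], which is thus the addition law for rapidities. It holds for square-root trajectories too, which explains why Refs. [7] and [12] both found 6356 MeV for $B_c^*$.

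The limit (13) cannot be lowered using the five masses on which it depends. Linear trajectories with $X_{ii}=M_{ii}e^{\theta_{1i}}$ and $Y_{ii}=M_{ii}e^{-\theta_{1i}}$ (in GeV units) reproduce those masses and attain the limit. They obey Eq. (7) for all the inputs used in Sec. III.

### C. Linear and quadratic mass inequalities of higher order

Consider a hadron containing $N\ge2$ constituents of flavor $i$, with any spectators. Let $M_r$ be the mass after $r$ of them have been replaced by a heavier flavor $j$.

By additivity, $X$ and $Y$ are affine in $r$, and Eq. (5) defines $M(r)$ for real $r\in[0,N]$. With a dot denoting $d/dr$, the quantity $W=\dot XY-X\dot Y$ is constant and $\dot u=W/Y^2$. Equation (7) gives $W>0$ and $\dot Y\ge0$. Differentiation yields

$$\frac{dM}{dr}=\dot Yg+\frac WYg',\qquad\frac{d^2M^2}{dr^2}=2\dot Y^2G+\frac{2\dot YW}{Y}G'+\frac{W^2}{Y^2}G''.\tag{14}$$

On differentiating once more, all terms but one cancel:

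$$\frac{d^2M}{dr^2}=\frac{W^2}{Y^3}\,g''(u),\qquad\frac{d^3M^2}{dr^3}=\frac{W^3}{Y^4}\,G'''(u).\tag{15}$$

These are cases of Bol's identity for fractional linear substitutions [20].

A function $\varphi$ is completely monotone if $(-1)^n\varphi^{(n)}\ge0$ for all $n\ge0$. By Eq. (6), both $-g''$ and $-G'''$ have this property. For such a function and any $s>0$,

$$-\frac{d}{dr}\frac{\varphi(u)}{Y^s}=s\dot Y\,\frac{\varphi(u)}{Y^{s+1}}+W\,\frac{-\varphi'(u)}{Y^{s+2}}.$$

The right side is a nonnegative combination of terms of the original type. By induction, the further derivatives of both expressions in Eq. (15) alternate in sign.

Let $\nabla M_r=M_{r+1}-M_r$. A $k$th difference is an average of the $k$th derivative. Hence, for $k\ge3$ and $r+k\le N$,

$$\boxed{(-1)^k\,\nabla^kM_r\le0\le(-1)^k\,\nabla^k(M_r^2).}\tag{16}$$

The sign conditions in Eq. (6) are necessary as well as sufficient for Eq. (16) to hold for all parameters obeying Eq. (7). To see this, take $Y$ constant and $u=u_0+\epsilon r$, and let $\epsilon\to0$.

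Equation (1) is the $k=2$ member of this hierarchy. Its lower limit was obtained in Sec. II A. By Eq. (14), its upper limit holds whenever $\dot Y>0$ and $G''\ge0$, which includes the linear case.

For baryons, $k=3$ gives

$$M_{jjj}-M_{iii}\ge3(M_{ijj}-M_{iij}),\qquad M_{jjj}^2-M_{iii}^2\le3(M_{ijj}^2-M_{iij}^2).$$

Thus Okubo's relation and its quadratic form are inequalities of opposite sign. Together they give

$$\boxed{\sqrt{M_{iij}^2+\frac{M_{jjj}^2-M_{iii}^2}{3}}\;\le\;M_{ijj}\;\le\;M_{iij}+\frac{M_{jjj}-M_{iii}}{3}.}\tag{17}$$

By Eq. (15), the lower limit is attained, and Eq. (2) holds, exactly when $G'''$ vanishes between $u_{iii}$ and $u_{jjj}$.

Both limits are optimal. Suppose that $3M_1>2M_0+M_3$, and that the parabolas through $(r,M_r)$ and through $(r,M_r^2)$, for $r=0,1,3$, are increasing on $[0,3]$. This is true for every row of Table 1 below. Take $Y=1$ and $u=u_0+r$. Choosing the first parabola as $g$ gives a shape of type 3 that attains the upper limit. Choosing the second as $G$ gives a shape of type 1 that attains the lower limit.

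For tetraquark and pentaquark multiplets in which additivity holds for every constituent, Eq. (16) supplies the orders $k=4$ and $k=5$ as well.

### D. Quadratic mass inequalities for different spectators

The remaining baryon equalities that Ref. [7] derives from additivity state that

$$\delta_{ij}^q=M_{iiq}^2+M_{jjq}^2-2M_{ijq}^2$$

is independent of $q$. Let $v$ and $e$ be the changes of $P$ under $i\to j$ and $q\to q'$, and define $W_v(P)=v_XY-v_YX$. The second identity in Eq. (15) holds in every direction in the $(X,Y)$ plane. Polarizing it gives

$$\partial_v^2\partial_eQ=\frac{W_v^2\,W_e}{Y^4}\,G'''(u).$$

The difference $\delta_{ij}^{q'}-\delta_{ij}^q$ is the integral of this expression over $P=P_{iiq}+(t_1+t_2)v+t_3e$, with $0\le t_1,t_2,t_3\le1$.

Assume, in line with Eq. (7), that $q\to q'$ raises $u$ in both $iiq$ and $jjq$. Then $W_e>0$ at these two points. Since $W_e$ is linear in $P$ and unchanged by shifts along $e$, it is positive on the whole integration region. Therefore

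$$\delta_{ij}^{q'}\le\delta_{ij}^q,\tag{18}$$

with equality when $G'''=0$.

## III. Some applications

Measured masses are isospin averages from Ref. [18], and $n$ denotes $u$ or $d$. All numbers below follow by direct substitution, with no fitted parameters.

### A. Mass ranges of heavy baryons

For the $\frac32^+$ multiplet we use the following inputs, in MeV.

- Experiment gives $M_\Delta=1232$, $M_\Omega=1672.5$, $M_{\Sigma_c^*}=2518.1$, $M_{\Omega_c^*}=2765.9$ and $M_{\Sigma_b^*}=5832.5$.
- Lattice QCD gives $M_{\Omega_{ccc}}=4793(12)$ [21], $M_{\Omega_{bbb}}=14371(12)$ [22] and $M_{\Omega_{ccb}^*}=8037(22)$ [23].
- We estimate $M_{\Omega_b^*}=6066$ by adding to the $\Omega_b$ mass the hyperfine splitting of about 20 MeV seen for $\Sigma_b$ and $\Xi_b'$.

**Table 1.** Mass ranges (in MeV) from Eqs. (1) and (17), both evaluated with the three inputs listed. The last two columns give lattice results and phenomenological estimates.

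| State | Inputs | Eq. (1) | Eq. (17) | Ref. [23] | Ref. [17] |
|---|---|---|---|---|---|
| $\Xi_{cc}^*$ | $\Delta,\Sigma_c^*,\Omega_{ccc}$ | 3656–3804 | **3673–3705** | 3692(35) | 3704 |
| $\Omega_{cc}^*$ | $\Omega,\Omega_c^*,\Omega_{ccc}$ | 3779–3859 | **3791–3806** | 3822(30) | 3802 |
| $\Xi_{bb}^*$ | $\Delta,\Sigma_b^*,\Omega_{bbb}$ | 10102–10433 | **10117–10212** | 10178(38) | 10198 |
| $\Omega_{bb}^*$ | $\Omega,\Omega_b^*,\Omega_{bbb}$ | 10218–10460 | **10233–10299** | 10308(34) | |
| $\Omega_{cbb}^*$ | $\Omega_{ccc},\Omega_{ccb}^*,\Omega_{bbb}$ | 11204–11281 | **11215–11230** | 11229(22) | |

The input errors move the new limits by about 5 MeV in the first three rows and by about 20 MeV in the last. The fourth row also depends on the estimated $\Omega_b^*$ mass. Using the pole mass of the $\Delta$ would raise the first and third upper limits by 7 MeV.

The new ranges are 3.5 to 5.5 times narrower than the old ones. Adding $\Xi^*$, $\Xi_c^*$ and $\Xi_b^*$ to the inputs of Eq. (1) lowers its first and third upper limits only to 3758 and 10375 MeV. Each lattice result is compatible with the new range within one standard deviation, and the three estimates of Ref. [17] lie inside the ranges.

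### B. Masses of the $\bar bc$ mesons

We apply Eq. (13) with $(1,2,3)=(l,c,b)$, where $l=n$ or $s$. For the $s\bar s$ states we use the lattice $\eta_s$ mass [24], the $\phi$ and the $f_2'(1525)$.

**Table 2.** Inputs and upper limits for $\bar bc$ mesons (in MeV).

| State | $l$ | $l\bar l$ | $c\bar l$ | $\bar bl$ | $c\bar c$ | $b\bar b$ | Eq. (1) | Eq. (13) | Exp. |
|---|---|---|---|---|---|---|---|---|---|
| $B_c$ | $n$ | 138.0 | 1867.3 | 5279.6 | 2984.1 | 9398.7 | 6973 | **6275** | 6274.5(3) |
| | $s$ | 688.5 | 1968.4 | 5366.9 | | | | 6277 | |
| $B_c^*$ | $n$ | 775.3 | 2008.6 | 5324.8 | 3096.9 | 9460.4 | 7039 | 6355 | 6339(2) |
| | $s$ | 1019.5 | 2112.2 | 5415.4 | | | | **6341** | |
| $B_{c2}^*$ | $n$ | 1318.2 | 2461.1 | 5738.5 | 3556.2 | 9912.2 | 7446 | 6805 | |
| | $s$ | 1517.3 | 2569.1 | 5839.9 | | | | **6779** | |

Linear trajectories require the $n$ and $s$ entries to coincide with each other and with the physical mass. They differ by 14 MeV for $B_c^*$ and by 26 MeV for $B_{c2}^*$. Equation (13) requires only that the mass lie below both entries, and the two measured masses do so.

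A shift of 10 MeV in the $\rho$, $\phi$ or $f_2'$ mass changes the corresponding limit by 4–5 MeV. Margins of a few MeV are therefore not significant.

The lower limits from Eq. (1) are 6191, 6279 and 6734 MeV. For $B_{c2}^*$ we thus obtain 6734–6779 MeV if the $f_2'$ is a pure $s\bar s$ state, and 6734–6805 MeV without that assumption. For comparison, the potential-model inequality quoted in Sec. I, applied to each multiplet, would give the weaker upper limits 6383, 6400 and 6827 MeV.

### C. Doubly charmed baryons

The measured spin-$\frac12$ masses are $M_{\Xi_{cc}}=3621$ MeV and $M_{\Omega_{cc}}=3725.9$ MeV [1,2]. Equation (17) then implies

$$52\le M_{\Xi_{cc}^*}-M_{\Xi_{cc}}\le84\ \text{MeV},\qquad66\le M_{\Omega_{cc}^*}-M_{\Omega_{cc}}\le80\ \text{MeV},$$

with an uncertainty of about 5 MeV on each limit. The lattice splittings are 83(9) and 84(6) MeV [23]. They agree with the upper ends. They exceed the lower ends, which are the predictions of Eq. (2), by two to three standard deviations.

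Next we use Eq. (18) with $(i,j,q,q')=(s,c,n,s)$, $M_{\Xi^*}=1533.4$ MeV and $M_{\Xi_c^*}=2645.6$ MeV:

$$M_{\Omega_{cc}^*}^2-M_{\Xi_{cc}^*}^2\le2\left(M_{\Omega_c^*}^2-M_{\Xi_c^*}^2\right)-\left(M_\Omega^2-M_{\Xi^*}^2\right)=0.86(2)\ \text{GeV}^2.$$

Hence $M_{\Omega_{cc}^*}-M_{\Xi_{cc}^*}\le115(3)$ MeV. The corresponding measured spin-$\frac12$ difference is 104 MeV [2].

## IV. Discussion and conclusion

We have extended the pair of inequalities (1) to all higher orders, for a class of trajectories containing both the linear and the square-root forms. In this class the equalities that Ref. [7] derives from additivity are the boundary case $G'''=0$. Away from that boundary they become the inequalities (12), (17) and (18). The measured $B_c^*$ mass and the lattice results for doubly heavy baryons deviate from the equalities in the directions these inequalities require.

The results follow from Eqs. (3), (4), (6) and (7), with the additional ordering stated for Eq. (18). They are not theorems of QCD. Condition (6) is also a real restriction. The logarithmic shape $G=1-e^{-u}$, for example, obeys the linear inequalities in Eq. (16) but reverses the quadratic ones.

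The derivations compare hadrons at one value of $J$. We have not shown that a single function $f$ also reproduces the orbital excitations of every flavor. This difficulty is already present for linear trajectories: the vector meson masses imply a bottomonium slope near $0.2\ \text{GeV}^{-2}$, while the $\Upsilon$–$\chi_{b2}$ spacing gives $0.11\ \text{GeV}^{-2}$. The trajectory parameters should therefore be regarded as effective ones.

The most direct test will be the observation of $\Xi_{cc}^*$ and $\Omega_{cc}^*$, whose predicted ranges are only 32 and 15 MeV wide. Since both ends of each range are attained, narrowing them requires further input masses or further assumptions about the trajectories.
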